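# Howe's twistor functor by Taylor expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Howe constructed a fully faithful exact tensor functor from $\mathbb Q_p$-local systems on a smooth rigid variety to twistors on thickened Fargues–Fontaine curves. His proof rests on the Liu–Zhu Riemann–Hilbert correspondence and on descent from a jet sheaf. We give a direct proof that uses neither. One application of the contraction principle produces enough unipotent vectors on a toric tower, and the twistor is glued from their Taylor series. Howe's formulas for tangent bundles and for the derivative of the Hodge–Tate period map follow.

## 1. Statement and background

Let $L$ be a complete discretely valued extension of $\mathbb Q_p$ with perfect residue field, and let $Z/L$ be a smooth rigid variety. We recall the definitions of [H].

For an affinoid perfectoid $P=\operatorname{Spa}(R,R^+)$ over $L$, let $X_P$ be the schematic Fargues–Fontaine curve of $P^\flat$. Its completed ring along the divisor $\infty=\operatorname{Spec}R$ is $B_P=\mathbb B^+_{\rm dR}(R)$. Let $\xi$ generate $\ker(B_P\to R)$.

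A *test object* is a thickening $\pi:\mathcal X=\operatorname{Spec}(\mathcal O\oplus\mathcal I)\to X_P$, where the ideal $\mathcal I$ is nilpotent and is a vector bundle on $X_P$. Its completed ring at $\infty$ is $\mathcal B=B_P\oplus I$. The proofs below work with or without Howe's slope condition on $\mathcal I$.

A point $f\in Z^{\rm lf}(\mathcal X)$ is an $L$-morphism $\operatorname{Spa}(\mathcal B/\xi)\to Z$. We write $f_0:P\to Z$ for its reduction. A *tangent vector* at $f$ is a lift $v\in Z^{\rm lf}(\mathcal X[\epsilon])$, where $\epsilon^2=0$.

A *twistor* consists of vector bundles $\mathcal E_f$ on $\mathcal X$, one for each $(\mathcal X,f)$, and isomorphisms $e_f:\mathcal E_f\simeq\pi^*\mathcal E_{f_0}$ over $\mathcal X\setminus\infty$, all compatible with pullback. One condition is imposed. For a tangent vector $v$ at $f$, the maps $e$ identify $\mathcal E_v$ with $\mathcal E_f[\epsilon]$ away from $\infty$. In local bases at $\infty$ that agree modulo $\epsilon$, this identification is $1+\epsilon\Theta(v)$, and $\Theta(v)$ must have at most a simple pole. Morphisms are maps of bundles commuting with $e$.

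A *Fargues–Fontaine bundle* on $Z$ assigns to each $P\to Z$ a vector bundle on $X_P$, compatibly with pullback.

**Theorem 1.** *There is a fully faithful exact tensor functor $\operatorname{Tw}$ from Fargues–Fontaine bundles on $Z$ to twistors, compatible with pullback in $Z$. For an étale $\mathbb Q_p$-local system $\mathbb L$, the twistor $\operatorname{Tw}(\mathbb L\otimes\mathcal O)$ is Howe's $\operatorname{Tw}(\mathbb L)$. In particular, Howe's functor is a fully faithful exact tensor functor.*

The last sentence is Theorem A of [H]. Theorems B and C of [H] are proved in §5.

### Previous work

Howe starts from the Riemann–Hilbert correspondence of Liu–Zhu [LZ]. Its proof computes the cohomology of $\mathbb L\otimes\mathcal O\mathbb B_{\rm dR}$ using the decompletion theory of Kedlaya–Liu [KL]. Howe pulls the resulting connection back to a $\mathbb B^+_{\rm dR}$-jet sheaf and descends it to $Z^{\rm lf}$. He also develops $v$-descent for bundles on thickenings.

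The correspondence of [LZ] was extended in [DLLZ] and [GMW]. Howe anticipated the extension of his theorem to all Fargues–Fontaine bundles, and [GMW] provides the correspondence his method needs for it. More recently, Anschütz–Le Bras–Rodríguez Camargo–Scholze [ALRS] identified perfect complexes on the relative curve of a smooth partially proper space with those on a twistor stack. That deeper result uses Gelfand stacks and derived locally analytic vectors.

### What is new

The contribution is the proof. We define the lattice of the twistor at $\infty$ by one formula, (3.1). Three short arguments replace the machinery above.

1. A single operator $\delta$ decompletes all toric directions at once (Proposition 3).
2. One substitution in a power series gives both independence of coordinates and functoriality in $Z$ (Lemma 6).
3. Ordinary descent over $B_P$, followed by Nakayama's lemma, replaces descent over thickenings (Proposition 7).

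No Riemann–Hilbert, Simpson or decompletion theorem is quoted, and no lemma of [H] is used. Jets and $\mathcal O\mathbb B_{\rm dR}$ appear only when we unwind Howe's definitions to identify his objects with ours.

Several ideas are borrowed. Decompletion by successive approximation goes back to Sen [Sen] and, in families, to Faltings [Fa]. The nilpotence argument is Grothendieck's monodromy argument, as used in [LZ]. The operators $t^{-1}\log\gamma_i$ are the familiar local form of the Riemann–Hilbert connection. Producing invariants by an exponential series is standard in Sen theory; see [BC]. The argument for full faithfulness and the first-order computation in §5 follow [H].

### Standard inputs

Put $C=\widehat{\overline L}$ and $|p|=1/p$, and let $\chi$ be the cyclotomic character of $\operatorname{Gal}_L$. Fix compatible primitive $p$-power roots of unity. They define $\zeta^\alpha$ for $\alpha\in\mathbb Z[1/p]$, and Fontaine's element $t\in B^+_{\rm dR}(C)$.

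**(F1) Toric towers** [Sch, §4 and Lemma 6.18]. A *chart* is an étale map $U=\operatorname{Spa}(A,A^\circ)\to Z$ together with a map $T=(T_1,\dots,T_d)$ to the unit torus over $L$ that is a composite of rational embeddings and finite étale maps. Charts cover $Z$. Extending scalars to $C$ and adjoining all $T_i^{1/p^r}$ gives an affinoid perfectoid $U_T$ with ring
$$A_\infty=\widehat{\bigoplus}_{\alpha\in(\mathbb Z[1/p]\cap[0,1))^d}A_C\,T^\alpha,\qquad A_C=A\widehat\otimes_LC.$$
Its rational subsets come from finite level. It is a torsor over $U$ under $\Gamma\rtimes\operatorname{Gal}_L$, where $\Gamma=\mathbb Z_p^d$ has generators $\gamma_i$ with $\gamma_iT^\alpha=\zeta^{\alpha_i}T^\alpha$, and $\sigma\gamma\sigma^{-1}=\gamma^{\chi(\sigma)}$.

**(F2) Descent.** Finite projective $B_P$-modules satisfy $v$-descent [SW, Corollary 17.1.9]. For profinite $S$ we have $B_{S\times P}/\xi^k=C^0(S,B_P/\xi^k)$ [Sch, Corollary 6.6]. In particular, the group actions below are continuous modulo each $t^k$.

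**(F3) Tate's theorem** [Ta, §3.3]. For $k\ne0$, $C(k)^{\operatorname{Gal}_L}=0$.

**(F4) The curve.** Vector bundles can be glued from $\mathcal X\setminus\infty$ and $\mathcal B$ along $\mathcal B[1/\xi]$ [BL]. The exact tensor functor $\mathbb L\mapsto\mathbb L\otimes\mathcal O$ to Fargues–Fontaine bundles is fully faithful, by descent and $H^0(X_P,\mathcal O)=C^0(|P|,\mathbb Q_p)$ [FS, II.2.1 and II.2.5].

## 2. Unipotent bases

Let $M$ be a $\mathbb B^+_{\rm dR}$-local system on $Z$, that is, a finite projective $B_P$-module $M(P)$ for each $P\to Z$, compatibly with base change. For a chart, write
$$B=B_{U_T},\qquad H=M(U_T),\qquad N=H/tH.$$

Call $m\in H$ *unipotent* if $(\gamma_i-1)^km\to0$ $t$-adically for each $i$. The unipotent vectors form a $t$-adically closed submodule $H^{\rm un}$ over $B^+_{\rm dR}(C)$, and $H^{\rm un}\cap tH=tH^{\rm un}$. Products and tensor products of unipotent vectors are unipotent.

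On $H^{\rm un}$ we have commuting operators $\nabla_i=\log\gamma_i$, with $\nabla^\beta m\to0$ as $|\beta|\to\infty$. They satisfy
$$\gamma^am=\exp(a\cdot\nabla)m\qquad(a\in\mathbb Z_p^d),$$
formally for $a\in\mathbb Z^d$ and by continuity in general. Comparing linear terms in $a$ gives the Leibniz rule for $\nabla_i$. Put
$$\partial_i=t^{-1}\nabla_i\quad\text{on }H^{\rm un}[1/t].$$
The relations $\sigma\gamma\sigma^{-1}=\gamma^{\chi(\sigma)}$ and $\sigma t=\chi(\sigma)t$ show that $\operatorname{Gal}_L$ preserves $H^{\rm un}$ and commutes with $\partial_i$.

Give $A_\infty$ the submultiplicative norm $\|\sum a_\alpha T^\alpha\|=\max|a_\alpha|_{\sup}$. Call a chart *small* for $M$ if $N$ has an $A_\infty$-basis in which the matrix of every $\gamma\in\Gamma$ is within $p^{-2}$ of the identity.

**Lemma 2.** *Charts that are small for finitely many given $M$ cover $Z$.*

*Proof.* Each point of $U_T$ has a rational neighbourhood on which $N$ is free. This neighbourhood comes from a rational subset of $U_{L'}[T^{1/p^r}]$ for some finite $L'/L$ and some $r$. Take that subset as a new chart over $L$, with coordinates $T^{1/p^r}$. Its tower is a finite disjoint union of Galois conjugates of the neighbourhood, so $N$ is now free.

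Fix a basis. By continuity the required bound holds on some $p^s\Gamma$. Passing to $U[T^{1/p^s}]$ leaves $A_\infty$ unchanged, replaces $\Gamma$ by $p^s\Gamma$, and does not increase the norm. Both steps can be done for finitely many $M$ at once. ∎

**Proposition 3.** *For every chart, $B^{\rm un}/t=A_C$. For a small chart, $H^{\rm un}$ has a $B^{\rm un}$-basis that is also a $B$-basis of $H$.*

*Proof.* We may assume $d>0$. Choose a $\mathbb Z_p$-basis $c_1,\dots,c_d$ of $W(\mathbb F_{p^d})\subset B^+_{\rm dR}(C)$, and set
$$\delta=\sum_ic_i(\gamma_i-1).$$
The residue field of $\mathbb Q_p(\mu_{p^\infty})$ is $\mathbb F_p$, and the residues of the $c_i$ are linearly independent over it. Hence, for $\alpha\neq0$,
$$\Big|\sum_ic_i(\zeta^{\alpha_i}-1)\Big|=\max_i|\zeta^{\alpha_i}-1|\ge p^{-1}.$$
So $\delta$ kills $A_C$ and has an inverse of norm at most $p$ on $A'=\widehat\bigoplus_{\alpha\ne0}A_CT^\alpha$.

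*Step 1: an invariant graph.* Use the given basis to write $N=N_0\oplus N_1$, with $N_0=A_C^n$ and $N_1=(A')^n$. Write $\delta=(\delta_{ij})$ in blocks. By smallness, each $\gamma$ differs from its coordinatewise action by an operator of norm at most $p^{-2}$. Therefore
$$\|\delta_{00}\|,\ \|\delta_{01}\|,\ \|\delta_{10}\|\le p^{-2},\qquad\|\delta_{11}^{-1}\|\le p.$$
On the unit ball of bounded $A_C$-linear maps $N_0\to N_1$, the map
$$\phi\longmapsto\delta_{11}^{-1}(\phi\delta_{00}+\phi\delta_{01}\phi-\delta_{10})$$
is a contraction. Its fixed point $\phi$ has norm at most $p^{-1}$.

The fixed-point equation says that the graph $D$ of $\phi$ is $\delta$-stable. The module $D\simeq N_0$ has an $A_C$-basis that is also an $A_\infty$-basis of $N$, because $\|\phi\|<1$.

On $D$, the operator $\delta$ has norm at most $p^{-2}$. On $N/D\simeq N_1$ it acts as $\delta_{11}-\phi\delta_{01}$, which has an inverse of norm at most $p$. It follows that
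$$D=\{m\in N:\ \|\delta^km\|=O(p^{-2k})\}.\tag{2.1}$$

*Step 2: $\Gamma$ is unipotent on $D$.* By (2.1), $D$ is $\Gamma$-stable. The projection $D\to N_0$ is isometric, so smallness gives $\|(\gamma-1)|_D\|\le p^{-2}$ for every $\gamma\in\Gamma$.

Let $\sigma\in\operatorname{Gal}_L$. Then $\sigma^{-1}\delta\sigma$ is an $\mathcal O_C$-linear combination of operators $\gamma-1$, so it preserves $D$ with norm at most $p^{-2}$. Since $\sigma$ is bounded on $N$, (2.1) gives $\sigma D=D$.

The operator $\theta=\log(\gamma|_D)$ now satisfies $\sigma\theta\sigma^{-1}=\chi(\sigma)\theta$. So the coefficient $a_k\in A_C$ of $X^{n-k}$ in its characteristic polynomial satisfies $\sigma a_k=\chi(\sigma)^ka_k$. Expanding in a Banach basis of $A$ over $L$ and applying (F3) gives $a_k=0$ for $k>0$. Thus $\theta^n=0$, and $\gamma=\exp\theta$ is unipotent on $D$.

*Step 3: lifting.* Let $D_k\subset H/t^k$ consist of the vectors killed by a power of $\delta$. Since $\delta$ is nilpotent on $D$ and bijective on $N/D$, we have $D_1=D$. We claim that
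$$0\to D\xrightarrow{\,t^k\,}D_{k+1}\to D_k\to0$$
is exact. Only surjectivity needs proof. Lift an element of $D_k$ to $m\in H/t^{k+1}$. For some $r$ we have $\delta^rm=t^kv$ with $v\in N$. Write $v=v_0+\delta^rw$ with $v_0\in D$. Then $m-t^kw$ is a lift lying in $D_{k+1}$.

By induction each $\gamma_i$ is unipotent on each $D_k$. Conversely, unipotent vectors clearly reduce into $D_k$. Hence $H^{\rm un}=\varprojlim D_k$ and $H^{\rm un}/t=D$.

For $H=B$ with the basis $1$, every chart is small, $\phi=0$ and $D=A_C$. In general, lift the basis of $D$ to $H^{\rm un}$. By $t$-adic completeness it is a basis of $H^{\rm un}$ over $B^{\rm un}$ and of $H$ over $B$. ∎

**Corollary 4.** *The operator $\partial_i$ preserves $B^{\rm un}$ and induces $T_i\,\partial/\partial T_i$ on $A_C$.*

*Proof.* Since $\Gamma$ acts trivially on $B^{\rm un}/t=A_C$, we have $\nabla_iB^{\rm un}\subset tB^{\rm un}$. The element $\gamma_i$ multiplies $[T_i^\flat]$ by $e^t$ and fixes the other $[T_j^\flat]$. So the two derivations agree on the $T_j$.

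A $C$-derivation of $A_C$ that kills the $T_j$ is zero. Indeed, $C[T]\to A_C/\mathfrak m^{k+1}$ is surjective for every maximal ideal $\mathfrak m$ and every $k$, so its values lie in every $\mathfrak m^k$. ∎

## 3. The Taylor lattice

Fix a test object. A *deformation* of $M(P)$ is a submodule
$$\Lambda=g\,(M(P)\otimes\mathcal B)\subset M(P)\otimes\mathcal B[1/\xi],$$
where $g$ is a linear automorphism congruent to $1$ modulo $I[1/\xi]$. Tensor products here are over $B_P$. We use two facts.

**(D1)** An inclusion between two deformations is an equality. Both satisfy $\Lambda/I\Lambda=M(P)$, so this is Nakayama's lemma.

**(D2)** Membership in $\Lambda$ can be checked at the geometric points $\operatorname{Spa}(C',\mathcal O_{C'})\to P$. Indeed, $\Lambda$ is finite projective over $B_P$, and an element of $R$ vanishing at all these points is zero.

Let $f\in Z^{\rm lf}(\mathcal X)$. A *framing* of $f$ is a small chart together with a lift $u:P\to U_T$ of $f_0$. It determines a lift of $f$ to $U$, by étaleness, and lets us take $\xi=t$. A *displacement* is a tuple $x\in\mathcal B^d$ lifting the nilpotent elements
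$$\log(f^*T_i/f_0^*T_i)\in I/tI.$$
For $m\in H^{\rm un}$, define
$$E_x(m)=\sum_{\beta\in\mathbb N^d}\frac{x^\beta}{\beta!}\,u^*(\partial^\beta m)\ \in\ M(P)\otimes\mathcal B[1/t].\tag{3.1}$$
Since $x_i\in tB_P+I$, all monomials $(x/t)^\beta$ lie in $t^{-\nu}\mathcal B$ if $I^{\nu+1}=0$. So the series converges, and $E_x$ is $t$-adically continuous. By the Leibniz rule, $E_x$ respects products and tensor products.

**Lemma 5.**

(a) *$E_x(B^{\rm un})\subset\mathcal B$. If $h\in B^{\rm un}$ lifts $a\in A$, then $E_x(h)$ lifts $f^*a$.*

(b) *The $\mathcal B$-span of $E_x(H^{\rm un})$ is independent of $x$ and is a deformation of $M(P)$.*

*Proof.* (a) Integrality follows from Corollary 4. The same corollary shows that, modulo $t$,
$$E_x(h)\equiv\sum_\beta\frac{x^\beta}{\beta!}f_0^*\big((T\partial_T)^\beta a\big).$$
As a function of $a$, this finite sum is a continuous $L$-algebra map $A\to\mathcal B/t$. It lifts $f_0^*$ and sends $T_i$ to $f^*T_i$. Since $T$ is étale, it equals $f^*$.

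(b) Let $(s_j)$ be a basis as in Proposition 3. By (a), the span is generated by the $E_x(s_j)$. Any other displacement is $x+tw$ with $w\in\mathcal B^d$, and
$$E_{x+tw}(m)=\sum_\beta\frac{w^\beta}{\beta!}E_x(\nabla^\beta m).$$
The coordinates of $\nabla^\beta m$ in the basis $(s_j)$ tend to zero in $B^{\rm un}$, so this sum lies in the span for $x$. By symmetry the two spans agree.

Finally, choose $x\in I^d$. Then the $E_x(s_j)$ reduce modulo $I[1/t]$ to the basis $(u^*s_j)$ of $M(P)$. ∎

We call this span the *Taylor lattice* of the framing. Formula (3.1) shows that it commutes with pullback of test objects.

**Lemma 6.** *Let $\psi:Z\to Z'$ be a morphism of smooth rigid varieties over $L$, and let $M=\psi^*M'$. The Taylor lattices $\Lambda$ and $\Lambda'$ of any framings $(U,T,u)$ of $f$ and $(U',T',u')$ of $\psi f$ are equal. In particular, the Taylor lattice does not depend on the framing.*

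*Proof.* By (D1) and (D2), it suffices to prove $\Lambda'\subset\Lambda$ when $P$ is a geometric point.

Replacing $U$ by a rational neighbourhood of the point, or by a finite étale cover, keeps the chart small and can only enlarge $\Lambda$. By (D1) it leaves $\Lambda$ unchanged. The étale map $U\times_{Z'}U'\to U$ is locally a composite of such maps. So we may assume that $\psi$ lifts to a map $U\to U'$ compatible with the points.

The two embeddings of $C$ given by $u$ and $u'$ differ by an element of $\operatorname{Gal}_L$. Changing $u'$ by this element does not change $\Lambda'$, because $\operatorname{Gal}_L$ preserves unipotent vectors and commutes with the $\partial'_i$. We may therefore assume that $(u,u')$ is a point of
$$W=U_T\times_{U'_C}U'_{T'}.$$
This affinoid perfectoid is a $\Gamma'$-torsor over $U_T$ and carries a commuting action of $\Gamma$. Using the point $(u,u')$, formula (3.1) extends $E_x$ to the $\Gamma$-unipotent vectors of $B_W$ and $M(W)$. It remains continuous and multiplicative. Anything pulled back from $U'_{T'}$ is $\Gamma$-invariant, so $E_x$ acts on it as $u'^*$.

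By Proposition 3, choose $\tau_i\in B^{\rm un}$ lifting $\psi^*T_i'$, and put
$$\eta_i=t^{-1}\log\big(\tau_i/[T_i'^\flat]\big)\in B_W.$$
The ratio is $\Gamma$-unipotent and congruent to $1$ modulo $t$, so $\eta_i$ is $\Gamma$-unipotent. The generator $\gamma'_i$ subtracts $1$ from $\eta_i$ and fixes the other $\eta_j$.

Given $m'\in M'(U'_{T'})^{\rm un}$, set
$$m=\sum_\beta\frac{\eta^\beta}{\beta!}\,\nabla'^\beta m'\in M(W).$$
This vector is $\Gamma$-unipotent, being a $t$-adic limit of such vectors. It is fixed by $\gamma'_i$, because the shift of $\eta_i$ cancels $\gamma'_im'=\exp(\nabla'_i)m'$. By (F2) it descends to $U_T$, so $m\in H^{\rm un}$. Applying $E_x$ term by term gives
$$E_x(m)=\sum_\beta\frac{x'^\beta}{\beta!}\,u'^*(\partial'^\beta m'),\qquad x'_i=tE_x(\eta_i)=\log\frac{E_x(\tau_i)}{u'^*[T_i'^\flat]}.$$
By Lemma 5(a), $x'$ is a displacement for the second framing. So the series on the right span $\Lambda'$ as $m'$ varies, and they lie in $\Lambda$. ∎

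**Proposition 7.** *For every $(\mathcal X,f)$ there is a unique deformation $\Lambda_f(M)$ whose pullback to any framed point is the Taylor lattice. It is functorial in $M$ and commutes with tensor products and with pullback in $\mathcal X$ and in $Z$. For the unit object it is $\mathcal B$.*

*Proof.* By Lemma 2, $f$ acquires framings on a finite family of affinoid perfectoids $P_i\to P$ forming a pro-étale cover. The Taylor lattices are finite projective over $B_{P_i}$, and they agree on overlaps by Lemma 6. By (F2) they descend to a finite projective $B_P$-module
$$\Lambda\subset\xi^{-\nu}M(P)\otimes\mathcal B,$$
which is stable under $\mathcal B$.

Reduction modulo $I[1/\xi]$ gives a map $\Lambda\to M(P)$. It is surjective at all geometric points, hence surjective. Choose a $B_P$-linear section. The $\mathcal B$-span of its image is a deformation contained in $\Lambda$. By (D1) it equals $\Lambda$ over each $P_i$, hence over $P$. So $\Lambda$ is a deformation.

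Uniqueness and compatibility with pullback follow from Lemma 6 and (D2). For the other assertions, use charts small for all the local systems involved. Morphisms preserve unipotent vectors and commute with $E_x$. Multiplicativity gives
$$\Lambda_f(M_1)\otimes_{\mathcal B}\Lambda_f(M_2)\subset\Lambda_f(M_1\otimes M_2),$$
which is an equality by (D1). The case of the unit object is Lemma 5(a). ∎

## 4. Proof of Theorem 1

Let $\mathcal V$ be a Fargues–Fontaine bundle, and let $M$ be its completion at $\infty$. Define $\operatorname{Tw}(\mathcal V)_f$ by gluing $\pi^*\mathcal V_{f_0}|_{\mathcal X\setminus\infty}$ to $\Lambda_f(M)$. Its reduction modulo $\mathcal I$ is $\mathcal V_{f_0}$, and we let $e_f$ be the tautological isomorphism.

**The pole is simple.** By (D2) we may assume $f$ is framed. A tangent vector at $f$ has a displacement $x+\epsilon w$, where $x$ is a displacement for $f$ and $w\in\mathcal B^d$. For a basis $(s_j)$ of $H^{\rm un}$,
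$$E_{x+\epsilon w}(s_j)=E_x(s_j)+\frac{\epsilon}{t}\sum_iw_iE_x(\nabla_is_j).\tag{4.1}$$
Since $E_x(\nabla_is_j)\in\Lambda_f(M)$, this is the twistor condition.

**Tensor products and exactness.** Proposition 7 makes $\operatorname{Tw}$ a tensor functor compatible with pullback in $Z$. It sends a short exact sequence to a complex of vector bundles that is short exact modulo the nilpotent ideal $\mathcal I$. Such a complex is short exact.

**Full faithfulness.** A morphism $\varphi:\operatorname{Tw}(\mathcal V)\to\operatorname{Tw}(\mathcal V')$ restricts on trivial thickenings to a morphism $\varphi_0:\mathcal V\to\mathcal V'$. This restriction is a left inverse to $\operatorname{Tw}$ on morphisms. Compatibility with $e$ forces $\varphi=\operatorname{Tw}(\varphi_0)$ away from $\infty$. As $\infty$ is a Cartier divisor, they agree everywhere. By (F4), $\mathbb L\mapsto\operatorname{Tw}(\mathbb L\otimes\mathcal O)$ is fully faithful too.

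**This is Howe's functor.** Howe performs the same gluing, using the following lattice [H, §§7.2, 7.3, 11.2]. Let $\mathcal H$ be the sheaf on $Z_C$ of sections of $\mathbb L\otimes\operatorname{Fil}^0\mathcal O\mathbb B_{\rm dR}$, with the period sheaf completed for its filtration as in [DLLZ, §2.2]. Locally, lift $f$ to a jet $j$, that is, to compatible maps $\operatorname{Spa}(\mathcal B/t^k)\to Z$. Let $j_0$ be its reduction modulo $I$. Howe's lattice is $j^*\mathcal H$, placed in $M(P)\otimes\mathcal B[1/t]$ by parallel transport from $j$ to $j_0$ followed by evaluation at $j_0$.

Given a framing and a displacement $x\in I^d$, take the jet with $j^*T_i=u^*[T_i^\flat]\,e^{x_i}$. Over $U_T$, the sheaf $\operatorname{Fil}^0\mathcal O\mathbb B_{\rm dR}$ is the $t$-adically completed polynomial ring $\mathbb B^+_{\rm dR}\{y\}$ in the variables
$$y_i=t^{-1}\log(T_i/[T_i^\flat])$$
[DLLZ, §2.3]. Here $\gamma_i$ subtracts $1$ from $y_i$, the vector field $T_i\partial_{T_i}$ acts as $t^{-1}\partial_{y_i}$, and evaluation at $j_0$ sets $y=0$ and applies $u^*$.

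Thus $\mathcal H(U_C)=H\{y\}^\Gamma$. An element $F\in H\{y\}$ is invariant exactly when $F(a)=\gamma^aF(0)$ for all $a\in\mathbb Z^d$. Since $F$ is a polynomial modulo each $t^k$, this means that $m=F(0)$ is unipotent and $F=\exp(y\cdot\nabla)m$.

Parallel transport and evaluation send $F$ to $(u^*F)(x/t)=E_x(m)$. The same holds on every smaller chart. So Howe's lattice is $\Lambda_f(M)$. ∎

## 5. Tangent bundles and the Hodge–Tate period map

Let $G/\mathbb Q_p$ be a connected linear algebraic group, $K\subset G(\mathbb Q_p)$ an open subgroup, and $\mathfrak k=\operatorname{Lie}K$. Let $\widetilde Z\to Z$ be a $K$-torsor. Each representation $V$ of $G$ gives a local system $\mathbb L_V$, and hence a lattice $\Lambda_f(V)$. Tensor products in this section are over $\mathbb Q_p$.

By definition, a point of $\widetilde Z^{\rm lf}(\mathcal X)$ consists of $f\in Z^{\rm lf}(\mathcal X)$, a point $z\in\widetilde Z(P)$ above $f_0$, and a tensor trivialization of $V\mapsto\operatorname{Tw}(\mathbb L_V)_f$ lifting $z$. Use $z$ to trivialize the $\mathbb L_V$ over $P$, and put $\mathcal B_e=\mathcal O(\mathcal X\setminus\infty)$. By gluing and Tannaka duality, the trivialization is an element $g\in G(\mathcal B_e)$ such that
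$$g\equiv1\pmod{\mathcal I},\qquad g(V\otimes\mathcal B)=\Lambda_f(V)\quad\text{for all }V.\tag{5.1}$$

Howe's period map $\pi_{\rm LZ}$ records $\Lambda_f$ in a flat trivialization, such as $z$. Its derivative at $(f,z,g)$, written in the trivialization $g$, is therefore the map $\kappa$ characterized by
$$\Lambda_v(V)=g\,(1+\epsilon\kappa(v))\,(V\otimes\mathcal B[\epsilon]).\tag{5.2}$$
For each $V$, (4.1) shows that (5.2) defines an element of $\operatorname{End}(V)\otimes\xi^{-1}\mathcal B/\mathcal B$. These elements are natural in $V$ and obey the Leibniz rule, by Proposition 7. So they come from a unique $\kappa(v)\in\mathfrak k\otimes\xi^{-1}\mathcal B/\mathcal B$.

If $\widetilde Z$ is de Rham, Howe also considers the lattice $j^*D_{\rm dR}(\mathbb L_V)$, where $D_{\rm dR}(\mathbb L_V)$ is the associated bundle with connection. Parallel transport for this connection introduces no denominators in $t$. So this lattice is the extension of scalars $M_0(V)_{\mathcal B}$ of a $B_P$-lattice $M_0(V)$ depending only on $z$. The lattice Hodge–Tate period map is then
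$$\pi^+_{\rm HT}(f,z,g)=g^{-1}(M_0)_{\mathcal B}.\tag{5.3}$$
Write $\mathfrak k^+_{\rm dR}$ for its value on the adjoint representation.

The map (5.3) is equivariant for the right action $\Lambda\cdot k=k^{-1}\Lambda$. We use that action to identify the tangent space of the target with $(\mathfrak k\otimes\mathcal B[1/\xi])/\mathfrak k^+_{\rm dR}$. With the left action instead, the formula in (C) below acquires a minus sign.

**Theorem 8** ([H, Theorems B and C]).

(B) *The tangent module of $\widetilde Z^{\rm lf}$ at $(f,z,g)$ is*
$$\big\{(a,v)\in\big(\mathfrak k\otimes H^0(\mathcal X,\mathcal O(\infty))\big)\times T_fZ^{\rm lf}\ :\ a\equiv\kappa(v)\bmod\mathfrak k\otimes\mathcal B\big\},$$
*functorially in $\mathcal X$ and in $(Z,G,K,\widetilde Z)$. The projection to $Z^{\rm lf}$ has derivative $(a,v)\mapsto v$. The group action has derivative $b\mapsto(b,0)$, for $b\in\mathfrak k\otimes H^0(\mathcal X,\mathcal O)$.*

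(C) *If $\widetilde Z$ is de Rham, then $d\pi^+_{\rm HT}(a,v)$ is the Laurent expansion of $a$ at $\infty$, taken modulo $\mathfrak k^+_{\rm dR}$.*

*Proof.* A lift of $(f,z,g)$ to $\mathcal X[\epsilon]$ has the form $(v,z,g(1+\epsilon a))$ with $a\in\mathfrak k\otimes\mathcal B_e$. By (5.2), it satisfies (5.1) exactly when $a\equiv\kappa(v)$ modulo $\mathfrak k\otimes\mathcal B$. This congruence forces $a$ to have at most a simple pole.

The resulting bijection is linear, since it is the derivative of the natural map $(f,z,g)\mapsto(g,f)$. It is functorial by Proposition 7. The element $1+\epsilon b$ acts by $g\mapsto g(1+\epsilon b)$ and fixes $f$. This proves (B).

By (5.3), the same lift has period $(1+\epsilon a)^{-1}\pi^+_{\rm HT}(f,z,g)$. This proves (C). ∎

Finally, suppose Howe's slope condition holds, so that each $\mathcal I^k/\mathcal I^{k+1}$ is a vector bundle with nonnegative slopes. Classes in $H^1$ of such a bundle vanish on a pro-étale cover of $P$ [FS, II.3.4(ii)]. The successive obstructions to lifting $z$ to a trivialization over $\mathcal X$ lie in $H^1(X_P,\mathfrak k\otimes\mathcal I^k/\mathcal I^{k+1})$. The obstruction to finding $a$ with a given polar part lies in $\mathfrak k\otimes H^1(\mathcal X,\mathcal O)$. All of these vanish locally. So, as in [H], $\widetilde Z^{\rm lf}\to Z^{\rm lf}$ is a torsor and its derivative is a surjection of $v$-sheaves.
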